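\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alf}{\mathscr{A}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\title[Mistakes and measures of maximal entropy]{On the number of mistakes needed for multiple measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the mistake functions for which almost specification forces a shift space to have a unique measure of maximal entropy. They are exactly the functions bounded by three, and for them uniqueness passes to all shift factors. For one-sided almost specification we prove that measures of maximal entropy with disjoint supports can occur if and only if the mistake function is at least $\log_2\log_2 n-O(1)$. Non-uniqueness of any kind requires a mistake function of at least this order. We also construct shift spaces with one-sided almost specification and several fully supported ergodic measures of maximal entropy. These results sharpen a theorem of Kwietniak, Oprocha and Rams and answer three questions of Climenhaga and Pavlov.
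\end{abstract}
\maketitle

A shift space has the almost specification property if words of its language can be concatenated after changing at most $\theta(n)=o(n)$ letters in each word of length $n$. Kwietniak, Oprocha and Rams \cite{KOR}, and independently Pavlov \cite{P1}, showed that such a shift space need not be \emph{intrinsically ergodic}: it may have more than one measure of maximal entropy. We ask how many mistakes this takes. Four per word are enough \cite{P1} and one is not \cite{CP}. We prove that three mistakes per word force intrinsic ergodicity, and that there is a counterexample for every mistake function which ever exceeds three.

The examples of \cite{KOR} have a stronger, one-sided property, since only the second of two words has to be changed. Under this property we show that two measures of maximal entropy with disjoint supports are possible precisely when $\theta(n)-\log_2\log_2 n$ is bounded below. The examples at this threshold also have weak specification with logarithmic gaps. If $\theta(n)<\frac1{27}\log_2\log_2 n$ for infinitely many $n$, then the measure of maximal entropy is unique. This identifies the critical order of growth for uniqueness, although we do not find the best constant. Finally, we construct examples in which several ergodic measures of maximal entropy have full support, whereas the measures exhibited in \cite{KOR} have disjoint nowhere dense supports. The results are collected in Theorem~\ref{main}.

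\section{Basic definitions and notation}

Let $\alf$ be a finite alphabet. A \emph{shift space} is a nonempty closed subset $X$ of $\alf^\N$ invariant under the shift $\sigma$. Its language, including the empty word, is $\Bl(X)$, and $\Bl_n(X)$ is the set of its words of length $n$. We call $X$ \emph{irreducible} if for all $u,v\in\Bl(X)$ there is $z$ with $uzv\in\Bl(X)$. For words of equal length, $d(u,v)$ is the number of positions at which they differ.

All measures are invariant Borel probability measures. We write $\mu[w]$ for the measure of the cylinder of $w$, and say that $\mu$ \emph{charges} $w$ if $\mu[w]>0$. A \emph{$\mu$-random word} of length $m$ is a random word $U$ with distribution $w\mapsto\mu[w]$. Its Shannon entropy satisfies $H(U)\ge mh_\mu(\sigma)$. Measures of maximal entropy exist, and their ergodic components have maximal entropy \cite{Walters}. So $X$ is intrinsically ergodic if it has only one ergodic measure of maximal entropy.

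The \emph{measure center} of $X$ is the shift space whose language consists of the words charged by some measure on $X$. It has the same measures and the same entropy as $X$. Its words extend in both directions. Reversing them therefore gives the language of another shift space, and $\mu\mapsto\mu'$, where $\mu'[w_1\ldots w_n]=\mu[w_n\ldots w_1]$, is an entropy-preserving bijection of measures. Our arguments concern languages only, so they apply to two-sided shift spaces as well.

\section{Almost specification and its variants}

A \emph{mistake function} is a nondecreasing function $\theta\colon\N\to\N=\{1,2,\ldots\}$ with $\theta(n)/n\to0$. A shift space $X$ has \emph{almost specification} with $\theta$ if for all $w_1,\ldots,w_k\in\Bl(X)$ there are words $v_i$ with $d(v_i,w_i)\le\theta(|w_i|)$ and $v_1\ldots v_k\in\Bl(X)$. This weakening of Bowen's specification property \cite{Bowen} is due to Pfister and Sullivan \cite{PS} and Thompson \cite{T}. Whether it implies intrinsic ergodicity was asked in \cite{CT}. The counterexamples of \cite{KOR} use about $\sqrt n$ mistakes, and that construction allows order $\log n$. Pavlov's example \cite{P1} has $\theta\equiv4$. Climenhaga and Pavlov proved uniqueness for $\theta\equiv1$ and asked about $\theta\equiv2$ and $\theta\equiv3$ \cite[Question 1.3]{CP}.

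We say that $X$ has \emph{right almost specification} with $\theta$ if for all $y,w\in\Bl(X)$ there is $v$ with $d(v,w)\le\theta(|w|)$ and $yv\in\Bl(X)$. By induction this implies almost specification with $\theta$. Climenhaga and Pavlov \cite{CP} studied this property in its mirror-image form. They proved intrinsic ergodicity for bounded $\theta$ and gave a counterexample with $\theta(n)=1+2\lfloor\log_2\log_2n\rfloor$. They asked whether any unbounded $\theta$ forces uniqueness, and whether there can be several fully supported ergodic measures of maximal entropy \cite[Questions 1.5 and 1.6]{CP}.

The shift space $X$ has \emph{weak specification} with gap function $\ell(n)=o(n)$ if for all $y,w\in\Bl(X)$ there are words $z$ of every length at least $\ell(|w|)$ with $yzw\in\Bl(X)$. Here the threshold is known. Logarithmic gaps allow non-uniqueness \cite{P1}, while $\liminf\ell(n)/\ln n=0$ forces uniqueness \cite{P2}.

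The first part of the following lemma is known \cite{WOC}.

\begin{lemma}\label{center}
If $X$ has almost specification with $\theta$, then so does its measure center $X'$. If $\theta$ is bounded, then $X'$ is irreducible.
\end{lemma}
\begin{proof}
Apply almost specification to a list $w_1,\ldots,w_k\in\Bl(X')$ repeated many times. There are finitely many permitted modifications $v_1\ldots v_k$ of the list. One of them occurs with frequency bounded away from zero in arbitrarily long words of $\Bl(X)$, so some measure charges it.

Let $\theta\le g$ and $u,v\in\Bl(X')$. By Poincar\'e recurrence, $\Bl(X')$ contains a word with $g+1$ disjoint copies of $u$ and a word with $g+1$ disjoint copies of $v$. When we concatenate them with mistakes, a copy of $u$ and a copy of $v$ survive.
\end{proof}

\section{Counting words}

Let $X$ be a shift space and $h=\htop(X)$. The \emph{weight} of a set $W$ of words is
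\[
\wt W=\sum_{w\in W}e^{-h|w|}.
\]
A \emph{code} is a finite set of words none of which is a proper prefix of another. Any set of words of equal length is a code. If $C$ is a code and $C_z$ is a code for each $z\in C$, then the words $zw$ with $z\in C$ and $w\in C_z$ are distinct. They form a code of weight $\sum_{z\in C} e^{-h|z|}\wt{C_z}$.

\begin{lemma}\label{growth}
Let $\emptyset\ne\Y\subset\Bl(X)$ and $\ell\in\N$. It is impossible that every $y\in\Y$ admits a code $C$ of words of length at most $\ell$ with $yC\subset\Y$ and $\wt C\ge2$.
\end{lemma}
\begin{proof}
Composing such codes $k$ times would give $\sum_{n\le k\ell}\wt{\Bl_n(X)}\ge2^k$. The left side grows subexponentially in $k$.
\end{proof}

The next argument goes back to Furstenberg \cite{F}.

\begin{lemma}\label{cover}
Let $Y\subset X$ be a shift space and $C$ a finite set of words with $\wt C<1$. If every sufficiently long word of $\Bl(Y)$ has a prefix in $C$, then $\htop(Y)<h$.
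\end{lemma}
\begin{proof}
Take $h'<h$ with $\sum_{w\in C}e^{-h'|w|}<1$. Each word of $\Bl(Y)$ is a concatenation of words of $C$ followed by a word of bounded length. Hence $\sum_{w\in\Bl(Y)}e^{-h'|w|}<\infty$, and $\htop(Y)\le h'$.
\end{proof}

\begin{lemma}\label{shannon}
Let $V$ be a random word with values in $W\subset\alf^m$ and $H(V)\ge hm-c$. Suppose that $V\in W'\subset W$ with probability at least $1-\eps>0$. Then
\[
(1-\eps)\ln\wt{W'}\ge-c-\ln2-\eps\ln\wt W.
\]
\end{lemma}
\begin{proof}
Conditioning on the event $V\in W'$ gives $H(V)\le\ln2+(1-\eps)\ln|W'|+\eps\ln|W|$. Now subtract $hm$.
\end{proof}

As in \cite{P1,P2}, we shall gain entropy by switching between two measures at a variable place. We need to recover that place from the resulting word. Given distinct ergodic measures $\mu_1,\mu_2$, fix a word $f$ with $\mu_1[f]\ne\mu_2[f]$ and put $\gamma=|\mu_1[f]-\mu_2[f]|/2$. A word of length $i$ is \emph{of type} $b\in\{1,2\}$ if the number of occurrences of $f$ in it differs from $i\mu_b[f]$ by less than $\gamma i$. No word has both types. A word is \emph{$(b,N)$-typical} if all its prefixes and suffixes of length at least $N$ are of type $b$. An \emph{edit} is the insertion, deletion or replacement of one letter. Put $\eta=\gamma/(8|f|)$.

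\begin{lemma}\label{typical}
\begin{enumerate}[(a)]
\item Let $\eps>0$ and let $N$ be large enough in terms of $\eps$. For all $m$ and $b$, a $\mu_b$-random word $U$ of length $m$ has the following property with probability at least $1-\eps$: every word obtained from $U$ by at most $\eta N$ edits is $(b,N)$-typical.
\item If $w_1w_2=w_1'w_2'$, where $w_b$ and $w_b'$ are $(b,N)$-typical, then $|w_1|$ and $|w_1'|$ differ by less than $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply the ergodic theorem to the natural extension in both directions of time. With probability at least $1-\eps$, uniformly in $m$, each prefix and suffix of $U$ of length $i'\ge N/2$ contains $f$ a number of times within $\gamma i'/4$ of $i'\mu_b[f]$. A prefix or suffix of length $i\ge N$ of the edited word arises from such a word by at most $\eta i$ edits. Each edit changes the length by at most $1$ and the count by at most $|f|$. So the new error is at most $\gamma(1+\eta)i/4+(|f|+1)\eta i<\gamma i$.

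(b) If, say, $|w_1'|\ge|w_1|+N$, then the overlap of $w_1'$ and $w_2$ has both types.
\end{proof}

\section{Three mistakes imply intrinsic ergodicity}

We follow the plan of \cite{CP}. We find a set of words that can be joined at bounded cost, and we show that measures of maximal entropy charge every word of the measure center. The first step works for every bounded mistake function. The number three enters only in Lemma~\ref{one}.

\subsection{Words that absorb the mistakes}
In this subsection $X$ has almost specification with $\theta\le g$, where $g\in\N$. A one-sided counterpart of the extremal choice below is used in \cite{CP}.

\begin{lemma}\label{absorb}
\begin{enumerate}[(a)]
\item $\wt{\Bl_m(X)}\le(m|\alf|+1)^g$ for all $m$.
\item There are nonempty $s,t\in\Bl(X)$ such that whenever $ys,tu\in\Bl(X)$, there is a word $c$ of length $\tau=|s|+|t|$ with $ycu\in\Bl(X)$.
\end{enumerate}
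\end{lemma}
\begin{proof}
(a) A Hamming ball of radius $g$ in $\alf^m$ has at most $K=(m|\alf|+1)^g$ elements. Almost specification gives $|\Bl_{km}(X)|\ge(|\Bl_m(X)|/K)^k$. Let $k\to\infty$.

(b) For nonempty $s,t\in\Bl(X)$ let $\nu(s,t)$ be the distance from $st$ to $\Bl_{|st|}(X)$. Since $\nu\le2g$, we can choose $s,t$ maximizing $\nu$. If $ys,tu\in\Bl(X)$, then at most $\nu(s,t)$ changes turn $ystu$ into a word of $\Bl(X)$. At least $\nu(s,t)$ of them lie in the subword $st$. Hence $y$ and $u$ are unchanged.
\end{proof}

Fix such $s$ and $t$, and put $\Y=\{y:ys\in\Bl(X)\}$ and $\G=\{u:tus\in\Bl(X)\}$. Applying the lemma to $ys$ and $tus$ gives
\begin{equation}\label{join}
\text{for all $y\in\Y$ and $u\in\G$ there is $c\in\alf^\tau$ with $ycu\in\Y$.}
\end{equation}

\begin{proposition}\label{atmostone}
At most one ergodic measure of maximal entropy charges both $s$ and $t$.
\end{proposition}
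\begin{proof}
Suppose that $\mu_1\ne\mu_2$ are two such measures. Fix $\eps\in(0,1)$ with $\eps g/(1-\eps)<1/5$. By the ergodic theorem there is $R$ with the following property. For $m\ge2R$, with probability at least $1-\eps/2$, a $\mu_b$-random word of length $m$ contains $t$ within its first $R$ letters and $s$ within its last $R$ letters. Fix $N$ such that $\eta N\ge2R+\tau$ and Lemma~\ref{typical}(a) holds with $\eps/2$.

By Lemmas~\ref{shannon} and \ref{absorb}(a), for large $m$ the words of length $m$ with both properties have weight at least $m^{-1/5}$. From each of them cut out the word between the occurrences of $t$ and $s$. This discards at most $2R$ letters. By the pigeonhole principle we obtain a set $\G_{b,m}\subset\G$ of words of a common length in $[m-2R,m]$ with
\[
\wt{\G_{b,m}}\ge\delta m^{-1/5},
\]
where $\delta>0$ does not depend on $m$. Moreover, $cu$ is $(b,N)$-typical for all $c\in\alf^\tau$ and $u\in\G_{b,m}$.

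Let $n$ be large, let $y\in\Y$, and let $m$ run over the multiples of $2N$ in $[n/3,2n/3]$. For $u_1\in\G_{1,m}$ and $u_2\in\G_{2,n-m}$, two applications of \eqref{join} give a word $w=c_1u_1c_2u_2$ with $yw\in\Y$. For fixed $m$ these words are distinct and have total weight at least $\delta^2e^{-2h\tau}n^{-2/5}$. For different $m$ the lengths of $c_1u_1$ differ by at least $2N-2R\ge N$, so the words are distinct by Lemma~\ref{typical}(b).

The total weight is thus at least a constant times $n^{3/5}$, and at most $4R+1$ lengths occur. For large $n$, chosen independently of $y$, one length carries weight at least $2$. This contradicts Lemma~\ref{growth}.
\end{proof}

\subsection{Entropy minimality}
Now let $X_0$ have almost specification with $\theta\le3$ and be equal to its measure center. Let $X$ be a factor of $X_0$, given by a block map $\Phi\colon\Bl_{n+r-1}(X_0)\to\Bl_n(X)$. The main case is $X=X_0$ and $r=1$. Both shift spaces are irreducible by Lemma~\ref{center}, and $X$ equals its measure center.

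Furthermore, $X$ has almost specification with the constant $g=4r$. To see this, lift the given words to $X_0$ and delete the last $r-1$ letters of each lift. Concatenate with mistakes, append $r-1$ letters, and apply $\Phi$. Each word suffers at most $3r+(r-1)$ changes. We may therefore use $s,t,\Y,\G$ for $X$.

A \emph{local change} of a word is a change confined to $r$ consecutive positions. It may be trivial. The next proof plays the two ends of a word against each other, as is done for $\theta\equiv1$ in \cite{CP}.

\begin{lemma}\label{one}
For every $w\in\Bl(X)$ there is $\ell$ such that one of the following holds.
\begin{enumerate}
\item[(R)] For every $u\in\Bl(X)$ there are a local change $\bar u$ of $u$ and a word $a\in\alf^\ell$ containing $w$ such that $\bar ua\in\Bl(X)$.
\item[(L)] The same statement holds with $a\bar u$ in place of $\bar ua$.
\end{enumerate}
\end{lemma}
\begin{proof}
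Let $T\in\Bl(X_0)$ contain four disjoint copies of a lift of $w$. We claim that one of two statements is true. The first is that every $u\in\Bl(X_0)$ admits $\bar u,\bar T$ with $d(u,\bar u)\le1$, $d(T,\bar T)\le3$ and $\bar u\bar T\in\Bl(X_0)$. The second is the same with $\bar T\bar u\in\Bl(X_0)$.

Suppose that $u_1$ is a counterexample to the first statement and $u_2$ to the second. Choose $z$ with $u_2zu_1\in\Bl(X_0)$ and apply almost specification to the three words $T$, $u_2zu_1$, $T$. The middle word receives at most three changes, so $u_1$ or $u_2$ receives at most one. This contradiction proves the claim.

One copy of the lift of $w$ survives in $\bar T$. Applying $\Phi$ gives the lemma with $\ell=|T|$.
\end{proof}

\begin{proposition}\label{minimal}
Every measure of maximal entropy of $X$ charges every word of $\Bl(X)$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{one} to a word containing both $s$ and $t$. Reversing the language interchanges (R) with (L) and the role of $s$ with that of $t$. So we may assume (R).

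Suppose that a measure of maximal entropy does not charge $\omega\in\Bl(X)$. Then the shift space $Y$ of points of $X$ avoiding $\omega$ has entropy $h$.

\emph{Step 1.} We claim that there is a word $z$, containing $r+1$ disjoint copies of $t$, such that the sets
\[
B_m(z)=\{u\in\Bl_m(Y):zu\in\Bl(X)\}
\]
satisfy $\liminf_m\wt{B_m(z)}>0$.

Let $P\in\Bl(X)$ contain $g+r+1$ disjoint copies of $t$. Let $\mathcal Z$ be the set of words of length at least $|P|$ that contain $r+1$ disjoint copies of $t$, and put $R(z)=|z|-|P|$. Given $x\in Y$, concatenate $P$ with longer and longer prefixes of $x$ and pass to a limit. We get a point $\bar P\bar x\in X$ in which $P$ and $x$ are each changed at most $g$ times. Hence $z\sigma^{R(z)}(x)\in X$ for some $z\in\mathcal Z$.

If the claim fails, we can choose lengths $m(z)$ with
\[
\sum_{z\in\mathcal Z}|\alf|^{R(z)}\wt{B_{m(z)}(z)}<1.
\]
Then $\bigcup_z\alf^{R(z)}B_{m(z)}(z)$ has weight less than $1$, and its cylinders cover $Y$. By compactness finitely many of them suffice. Lemma~\ref{cover} gives $\htop(Y)<h$, a contradiction.

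\emph{Step 2.} Fix $z$ as in Step 1. For $u\in\bigcup_{m\ge1}B_m(z)$, apply (R) to $zu$ to get $\bar z\bar ua\in\Bl(X)$. Here $\bar z$ still contains $t$, and $a$ contains $s$. The word between these two occurrences belongs to $\G$. It has the form
\[
v=a'\bar ua'',\qquad |a'|\le|z|,\quad|a''|\le\ell.
\]
Let $\G'$ be the set of words $v$ obtained in this way.

To recover $u$ from $v$ it suffices to know $|a'|$, $|a''|$, and the place and former content of the local change. So each $v$ comes from at most $K|v|$ words $u$, where $K$ is a constant. Consequently
\[
\wt{\G'}\ge\sum_{m\ge1}\frac{e^{-h(|z|+\ell)}\,\wt{B_m(z)}}{K(m+|z|+\ell)}=\infty.
\]
Since $u$ avoids $\omega$, there is a constant $E$ such that $\omega$ occurs at most $E$ times in $cvc'$ whenever $v\in\G'$ and $c,c'\in\alf^\tau$.

\emph{Step 3.} By irreducibility, some $Q\in\G$ contains $\omega$ more than $E$ times. Choose a finite set $F\subset\G'$ of words whose lengths are congruent modulo $|Q|$, with $\wt F\ge2e^{h(2\tau+|Q|)}$.

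For $y\in\Y$ and $v\in F$, use \eqref{join} twice to obtain $w_v=cvc'Q$ with $yw_v\in\Y$. The words $w_v$ are distinct. If one were a proper prefix of another, their lengths would differ by at least $|Q|$. The final $Q$ of the shorter word would then lie inside the part $cvc'$ of the longer one, which is impossible. So the words $w_v$ form a code of weight at least $2$, with lengths bounded independently of $y$. This contradicts Lemma~\ref{growth}.
\end{proof}

\begin{theorem}\label{three}
Suppose that a shift space has almost specification with $\theta\le3$. Then each of its shift factors, including the shift space itself, has a unique measure of maximal entropy. The support of this measure is the measure center of the factor.
\end{theorem}
\begin{proof}
Measures on a factor lift, so the measure center of a factor is the image of the measure center. By Lemma~\ref{center} we may assume that we are in the setting of this subsection. Now combine Propositions~\ref{minimal} and \ref{atmostone}.
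\end{proof}

\section{One-sided almost specification and intrinsic ergodicity}

Throughout this section $X$ has right almost specification with $\theta$.

\subsection{Supports of measures of maximal entropy}

\begin{theorem}\label{support}
If the support of some measure of maximal entropy is not the whole measure center, then $\theta(n)-\log_2\log_2n$ is bounded below.
\end{theorem}
\begin{proof}
There is a word $\omega$, charged by some measure, such that the shift space $Y$ of points avoiding $\omega$ has entropy $h$. For every large $\ell$ some word of $\Bl_\ell(X)$ contains $\omega$ at least a fixed positive multiple of $\ell$ times. Changing $\theta(\ell)$ letters destroys only $o(\ell)$ occurrences. So there is $K\in\N$ such that, for each $i\ge0$, every word of $\Bl(X)$ can be followed by a word of length $K(i+1)$ with more than $|\omega|i$ occurrences of $\omega$. Call such a word an \emph{$i$-tag}.

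Let $B_i(y)$ be the set of words $w$ with $yw\in\Bl(X)$ that contain $\omega$ at most $|\omega|i$ times. Put $D=2Ke^{hK}$. We claim that for every $n$ there is $y\in\Bl(X)$ such that
\begin{equation}\label{poor}
\wt{\{w\in B_i(y):|w|\le n\}}\le D^{i+1}\qquad\text{for all }0\le i\le n.
\end{equation}
Otherwise every $y$ has an index $i\le n$ violating \eqref{poor}. Keep the words of this set whose lengths lie in the heaviest residue class modulo $K(i+1)$, and append an $i$-tag to each. No word of $B_i(y)$ contains an $i$-tag, so the result is a code, as in Step 3 above. Its weight is at least $D^{i+1}e^{-hK(i+1)}/(K(i+1))\ge2$. This contradicts Lemma~\ref{growth} and proves the claim.

Fix an integer $E\ge8D|\alf|$ and put
\[
m_i=E^{2^{i+1}-1},\qquad\text{so that}\qquad m_i=E^{i+1}m_0m_1\cdots m_{i-1}.
\]
It suffices to prove that $n<m_{\theta(n)}$ for all $n$. Suppose that $n\ge m_{\theta(n)}$, and take $y$ satisfying \eqref{poor}.

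For each $i\le\theta(n)$ choose $\ell_i\in(m_i/2,m_i]$ with $\wt{B_i(y)\cap\alf^{\ell_i}}\le2D^{i+1}/m_i$. Let $C_i$ consist of the words that differ from a word of $B_i(y)\cap\alf^{\ell_i}$ at exactly $i$ positions $j_1<\dots<j_i$, where $j_k\le m_{k-1}$ for each $k$. Then
\[
\wt{C_i}\le|\alf|^i\,m_0\cdots m_{i-1}\cdot\frac{2D^{i+1}}{m_i}\le4^{-(i+1)},
\]
and so $\wt{\bigcup_iC_i}<1$.

Let $u\in\Bl_n(Y)$. Choose $v$ with $yv\in\Bl(X)$ that differs from $u$ at positions $j_1<\dots<j_k$, where $k\le\theta(n)$. Put $j_{k+1}=\infty$, and let $i\ge0$ be the least index with $j_{i+1}>m_i$. The prefixes of $u$ and $v$ of length $\ell_i$ differ exactly at $j_1,\ldots,j_i$. Since $u$ avoids $\omega$, the prefix of $v$ lies in $B_i(y)$. Hence the prefix of $u$ lies in $C_i$. Lemma~\ref{cover} now gives $\htop(Y)<h$, a contradiction.
\end{proof}

\subsection{Forcing mistakes at many scales}
Theorem~\ref{support} does not exclude several measures of maximal entropy with the same support. Suppose that $\mu_1\ne\mu_2$ are ergodic measures of maximal entropy. We shall find words which force many mistakes in a $\mu_1$- or $\mu_2$-random word placed after them.

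For $y,u\in\Bl(X)$ put $k(y,u)=\min\{d(u,v):yv\in\Bl(X)\}$, and let
\[
\kappa_m(y)=\sum_{b=1}^2\ \sum_{u\in\Bl_m(X)}\mu_b[u]\,k(y,u)\le2\theta(m).
\]
For each $b$ the inner sum is nondecreasing in $m$. Let $n_0$ be a large integer, put $n_j=n_0^{10^j}$, and define
\[
D_j=\{y\in\Bl(X):\kappa_{n_i}(y)\ge i/4\text{ for }1\le i\le j\}.
\]
In particular $D_0=\Bl(X)$. How large $n_0$ must be depends on $X,\mu_1,\mu_2$, but not on $j$. Our aim is to show that no $D_j$ is empty.

\begin{lemma}\label{cheap}
Let $y\in D_j\setminus D_{j+1}$, $n=n_{j+1}$, $m\le n$ and $b\in\{1,2\}$. There are random words $U,V$ of length $m$ such that $U$ is $\mu_b$-random, $yV\in\Bl(X)$,
\[
\E\,d(U,V)<\frac{j+1}4,\qquad\text{and}\qquad H(V)\ge hm-0.28\ln n.
\]
\end{lemma}
\begin{proof}
Let $U^*$ be $\mu_b$-random of length $n$, and let $V^*$ be a nearest word with $yV^*\in\Bl(X)$. Let $U,V$ be their prefixes of length $m$. Let $e_0$ be the expected number of differences between $U^*$ and $V^*$. For $i\ge1$ let $e_i$ be the expected number of differences beyond position $n_i$.

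The prefix of $V^*$ of length $n_i$ can follow $y$. By the monotonicity noted above, $e_i\le\kappa_n(y)-\kappa_{n_i}(y)$ for $1\le i\le j$. Also $e_0\le\kappa_n(y)<(j+1)/4$. Hence
\[
e_i<(j+1-i)/4\quad\text{for }0\le i\le j,\qquad e_{j+1}=0.
\]

Let $\Delta$ record the positions where $U^*$ and $V^*$ differ, together with the letters of $U^*$ at those positions. For a position $x$, let $i(x)\ge1$ be the least index with $x\le n_{i(x)}$. Give a possible value of $\Delta$ the mass $\prod_x(|\alf|n_{i(x)})^{-1}$, where the product is over its positions. The total mass is at most $\prod_{i=1}^{j+1}(1+1/n_i)^{n_i}\le e^{j+1}$. Gibbs' inequality and summation by parts give
\begin{align*}
H(\Delta)&\le j+1+e_0\ln|\alf|+\sum_{i=1}^{j+1}(e_{i-1}-e_i)\ln n_i\\
&\le(j+1)(1+\ln|\alf|)+\frac14\sum_{i=1}^{j+1}\ln n_i.
\end{align*}
The last term is at most $\frac5{18}\ln n$, and $j+1\le\ln n/\ln n_0$. So $H(\Delta)\le0.28\ln n$ if $n_0$ is large. Since $V$ and $\Delta$ determine $U$, we get $H(V)\ge H(U)-H(\Delta)\ge hm-0.28\ln n$.
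\end{proof}

For $\varphi\colon\Bl(X)\to[0,\infty)$ define
\[
M_\ell\varphi(y)=\max_C\sum_{w\in C}e^{-h|w|}\varphi(yw),
\]
where $C$ runs over the codes of words of length at most $\ell$ with $yC\subset\Bl(X)$. The operator $M_\ell$ is positively homogeneous, and it is monotone in $\ell$ and $\varphi$. The code consisting of the empty word shows that $M_\ell\varphi\ge\varphi$. Composing codes shows that $M_\ell M_{\ell'}\varphi\le M_{\ell+\ell'}\varphi$.

Let $\varphi_j$ equal $n_j$ on $D_j$ and $1$ elsewhere. We shall prove by induction that
\begin{equation}\label{Hj}
M_{n_j}\varphi_j(y)\ge2\qquad\text{for all }y\in\Bl(X).
\end{equation}
Informally, from every word we can either gain weight or reach $D_j$ at a controlled cost.

\begin{lemma}\label{passage}
Assume \eqref{Hj} for some $j$, and put $n=n_{j+1}$ and $N=\lceil n^{1/8}\rceil$. Let $y\in\Bl(X)$, $b\in\{1,2\}$ and $n/3\le m\le n$. Then at least one of the following holds.
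\begin{enumerate}[(A)]
\item $M_m\varphi_{j+1}(y)\ge n^{1/2}$.
\item The $(b,N)$-typical words $w$ of length $m$ with $yw\in\Bl(X)$ have total weight at least $n^{-2/5}/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi_k$ equal $n_j$ on $D_j$ and $2^{-k}$ elsewhere. We first show that $M_{kn_j}\psi_k\ge1$ for all $k\ge0$. This is clear for $k=0$. If it holds for $k$, then
\[
M_{kn_j}\psi_{k+1}\ge\max\{\psi_{k+1},\tfrac12M_{kn_j}\psi_k\}\ge\tfrac12\varphi_j.
\]
Applying $M_{n_j}$ and \eqref{Hj} gives the statement for $k+1$.

Take $k=\lceil\log_2n\rceil$ and $\lambda=kn_j$. Since $n_j=n^{1/10}$ and $n_0$ is large, we have $2\lambda\le\eta N\le m$. We obtain a code $C$ of words of length at most $\lambda$ with $yC\subset\Bl(X)$ and
\[
n_j\wt{C'}+\wt C/n\ge1,\qquad\text{where }C'=\{z\in C:yz\in D_j\}.
\]
If $\wt C\ge n/2$, then (A) holds. So assume that $\wt{C'}\ge1/(2n_j)$.

Call $z\in C'$ \emph{rich} if $M_{m-|z|}\varphi_{j+1}(yz)\ge n$. If the rich words have weight at least $1/(4n_j)$, then $M_m\varphi_{j+1}(y)\ge n/(4n_j)$, and again (A) holds. Otherwise the words of $C'$ that are not rich have weight at least $n^{-1/10}/4$.

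Let $z$ be one of them. Then $yz\in D_j\setminus D_{j+1}$, and the set
\[
W=\{v\in\alf^{m-|z|}:yzv\in\Bl(X)\}
\]
has weight less than $n$. Apply Lemma~\ref{cheap} to $yz$ and the length $m-|z|$. By Markov's inequality, $d(U,V)\le\lambda$ with probability at least $0.995$. In that case $zV$ arises from $U$ by at most $2\lambda\le\eta N$ edits. By Lemma~\ref{typical}(a), $zV$ is $(b,N)$-typical with probability at least $0.99$.

Let $W'$ be the set of $v\in W$ for which $zv$ is $(b,N)$-typical. Lemma~\ref{shannon} gives $0.99\ln\wt{W'}\ge-0.29\ln n-\ln2$, so $\wt{W'}\ge n^{-3/10}$. As $C$ is a code, different $z$ give different words $zv$. Summing over $z$ proves (B).
\end{proof}

\begin{lemma}\label{induction}
Inequality \eqref{Hj} holds for every $j\ge0$.
\end{lemma}
\begin{proof}
For $j=0$ we have $\varphi_0\equiv n_0\ge2$. Assume \eqref{Hj} for $j$, and keep the notation of Lemma~\ref{passage}. Suppose that $M_n\varphi_{j+1}(y)<2$ for some $y$.

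Let $m$ be a multiple of $N$ in $[n/3,2n/3]$. Alternative (A) fails for $y$. So the $(1,N)$-typical words $w_1$ of length $m$ that can follow $y$ have weight at least $n^{-2/5}/4$. Those with $M_{n-m}\varphi_{j+1}(yw_1)\ge n^{1/2}$ have weight less than $2n^{-1/2}\le n^{-2/5}/8$, because $M_n\varphi_{j+1}(y)<2$. For each of the others, (B) holds for $yw_1$, the index $b=2$ and the length $n-m$.

We obtain words $w_1w_2$ of length $n$ that can follow $y$, with $w_b$ being $(b,N)$-typical, of total weight at least $n^{-4/5}/32$. By Lemma~\ref{typical}(b), different $m$ give disjoint sets of words. There are at least $n^{7/8}/4$ values of $m$. Hence
\[
M_n\varphi_{j+1}(y)\ge n^{7/8-4/5}/128\ge2,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{loglog}
If $X$ is not intrinsically ergodic, then $\theta(n)\ge\frac1{27}\log_2\log_2n$ for all large $n$.
\end{theorem}
\begin{proof}
If $D_j$ were empty, we would have $\varphi_j\equiv1$, and \eqref{Hj} would contradict Lemma~\ref{growth}. So every $D_j$ is nonempty, and $2\theta(n_j)\ge j/4$. For $n_j\le n<n_{j+1}$ this gives $\theta(n)\ge j/8$, while
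\[
\log_2\log_2n<(j+1)\log_210+\log_2\log_2n_0.
\]
It remains to note that $8\log_210<27$.
\end{proof}

\section{Almost specification and multiple measures of maximal entropy}

Fix $p\ge2$. We construct three shift spaces, each with at least $p$ ergodic measures of maximal entropy:
\begin{enumerate}
\item one that needs four mistakes in long words and one mistake in short words;
\item one that attains the bound of Theorem~\ref{support} and has weak specification;
\item one with right almost specification in which the $p$ measures have full support.
\end{enumerate}
The first two use the colored alphabet and marker of \cite{KOR} together with the covering-code method of \cite{P1}. The second refines the doubly logarithmic example of \cite{CP}.

\subsection{Colors and syndromes}
Let $q$ be a multiple of $4$ and
\[
\alf=\bigl(\{1,\ldots,p\}\times\{0,\ldots,q-1\}\bigr)\cup\{\OO\}.
\]
The letter $\OO$ is the \emph{marker}. Every other letter has a \emph{color} and a \emph{digit}. The two lowest binary places of the digit are its \emph{first} and \emph{second bit}. A word, possibly empty, is \emph{monochromatic} if it has no marker and all its letters have the same color.

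Identify $1,\ldots,2^k-1$ with the nonzero vectors of $\Z_2^k$. The \emph{syndrome} of a monochromatic word of length $2^k-1$ is the sum in $\Z_2^k$ of the positions at which the first bit is $1$. This is the parity check of the Hamming code. All $2^k$ syndromes are equally frequent, and any prescribed syndrome can be reached by changing at most one first bit.

\begin{lemma}\label{coded}
Let $X\subset\alf^\N$ be a shift space whose language contains all monochromatic words. Let $\Gamma$ be a set of words with $\sum_{v\in\Gamma}q^{-|v|}\le1/2$, and let $L\in\N$. Suppose that every word of $\Bl(X)$ has the form $uv_1\ldots v_ku'$, where $k\ge0$, $v_i\in\Gamma$, and each of $u,u'$ is monochromatic or has length at most $L$. Then $X$ has $p$ ergodic measures of maximal entropy with pairwise disjoint supports.
\end{lemma}
\begin{proof}
For some constant $K$ there are at most $Kq^i$ possible words $u$ or $u'$ of length $i$. Summing over $|u|$ and $v_1,\ldots,v_k$ gives $|\Bl_n(X)|\le(n+1)K^2q^n\sum_{k\ge0}2^{-k}$. So $\htop(X)\le\ln q$. The uniform Bernoulli measures on the $p$ monochromatic full shifts have entropy $\ln q$.
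\end{proof}

\subsection{Four mistakes}

\begin{proposition}\label{four}
If $\theta$ is not bounded by $3$, then some shift space has almost specification with $\theta$ and $p$ ergodic measures of maximal entropy with pairwise disjoint supports.
\end{proposition}
\begin{proof}
Choose $L\ge144p$ with $\theta(L)\ge4$, and then $q\ge4p^L$. Let $\Gamma$ consist of two kinds of words.
\begin{itemize}
\item The words $\OO w$, where $w$ has no marker and $|w|<L$.
\item For each $n>L$, the monochromatic words of length $n$ whose first two blocks of length $2^k-1$ have syndrome zero, where $k=\lfloor\log_2(n/3)\rfloor$.
\end{itemize}
Since $4^{-k}<36/n^2$, we have
\[
\sum_{v\in\Gamma}q^{-|v|}\le\frac{p^L}q+\sum_{n>L}\frac{36p}{n^2}\le\frac12.
\]
Let $\Bl(X)$ consist of all subwords of concatenations of words of $\Gamma$. The last third of a word of the second kind is unconstrained, so all monochromatic words occur, and Lemma~\ref{coded} applies.

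Any nonempty word of length at most $L$ becomes a concatenation of words of $\Gamma$ once its first letter is replaced by $\OO$. A longer monochromatic word enters $\Gamma$ after at most two changes. In a general word $uv_1\ldots v_ku'$ we need only treat $u$ and $u'$, at a cost of at most four changes. So each $w\in\Bl(X)$ is within distance $\theta(|w|)$ of a concatenation of words of $\Gamma$. Such concatenations can be joined freely.
\end{proof}

\subsection{Doubly logarithmic mistakes}

\begin{proposition}\label{sharp}
Suppose that $\theta(n)-\log_2\log_2n$ is bounded below. Then some shift space has right almost specification with $\theta$, weak specification with gap function $O(\log n)$, and $p$ ergodic measures of maximal entropy with pairwise disjoint supports.
\end{proposition}
\begin{proof}
Choose $a\in\N$ with $\theta(n)\ge\log_2\log_2n-a+1$ for all $n\ge2$. Put $m_0=R_0=0$ and, for $j\ge1$,
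\[
k_j=2^{j+a}+1,\qquad m_j=\sum_{i=1}^j(2^{k_i}-1),\qquad R_j=\sum_{i=1}^jk_i.
\]
Then $R_j\le m_j$, $R_j\le3k_j$, and $k_{j+1}-R_j=2^{a+1}+1-j$.

Call a monochromatic word $u$ \emph{checked} if the following holds for every $j\ge1$ with $m_j\le|u|$: the syndrome of the block at positions $(m_{j-1},m_j]$ equals the vector of second bits at positions $(R_{j-1},R_j]$. Prefixes of checked words are checked. Among monochromatic words of a given length in $[m_j,m_{j+1})$, the proportion of checked words is $2^{-R_j}$.

Let $\Gamma=\{\OO u:u\text{ is checked}\}$. If $q$ is large, then
\[
\sum_{v\in\Gamma}q^{-|v|}\le\frac pq\sum_{j\ge0}2^{k_{j+1}-R_j}=\frac pq\,2^{2^{a+1}+2}\le\frac12.
\]
The words $uv_1\ldots v_k$, with $u$ monochromatic and $v_i\in\Gamma$, form the language of a shift space $X$. Lemma~\ref{coded} applies to it. Every concatenation of words of $\Gamma$ can follow every word of $\Bl(X)$.

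Let $w=uv_1\ldots v_k$ have length $n$. If $u$ is nonempty, replace its first letter by $\OO$. Then make the rest of $u$ checked by changing at most one first bit in each complete block. The result is a concatenation of words of $\Gamma$. As $m_j\ge2^{2^{j+a}}$, the number of changes is at most
\[
1+|\{j\ge1:m_j<n\}|\le\theta(n).
\]
This proves right almost specification.

For weak specification, let $J\ge0$ be least with $n<2^{k_{J+1}}-1$. Then $n+R_J<m_{J+1}$ and $R_J\le3\log_2(n+1)$. Take a word $z$ of length $R_J$ in the color of $u$, or in any color if $u$ is empty. Only conditions with $j\le J$ apply to $zu$, and we can satisfy them by choosing the second bits of $z$. Then $y\OO^izw\in\Bl(X)$ for all $y\in\Bl(X)$ and $i\ge1$.
\end{proof}

\subsection{Fully supported measures}
The Dyck shift is the classical example with two fully supported ergodic measures of maximal entropy \cite{Krieger}. Our example shares one of its features: a label may depend on input from arbitrarily far away.

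A machine reads \emph{data} from $\Z_p\cup\{\#\}$. Its state is a sequence of \emph{registers} $\rho_1,\rho_2,\ldots\in\Z_p$, only finitely many of them nonzero. A \emph{run} is a maximal block of data different from $\#$. When the machine reads a $\#$ that ends a run of length $k\ge2$, it inspects the last $\lceil\sqrt k\rceil$ data of that run. If they all equal some $i\in\Z_p$, it adds $i$ to $\rho_k$. Otherwise it resets $\rho_k$ to zero. The registers change at no other time, so $\rho_1$ is constant.

After reading a datum, the machine outputs that datum together with the \emph{color} $\sum_k\rho_k$. Let $X$ be the shift space whose language consists of all subwords of outputs, from arbitrary initial states.

For $K\ge2$, a \emph{$K$-program} is a data word consisting of $\#$ followed by the words $0^{k-1}1\#\,i_k^k\,\#$ for $k=2,\ldots,K$, where $i_k\in\Z_p$. Its length is at most $2K^2$. After its first symbol has been read, it sets $\rho_k=i_k$ for $2\le k\le K$ and touches no other register.

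\begin{proposition}\label{full}
The shift space $X$ has right almost specification with $\theta(n)=O(n^{4/5})$, and it has $p$ distinct fully supported ergodic measures of maximal entropy.
\end{proposition}
\begin{proof}
\emph{Right almost specification.} Let $y,w\in\Bl(X)$, $n=|w|$ and $K=\lceil n^{2/5}\rceil+1$. Fix a computation that produces $w$. We continue a computation whose output ends with $y$. If $n\le2K^2+K+1$, any continuation will do.

Otherwise look at the positions $2K^2,\ldots,2K^2+K+1$ of $w$. If one of them carries $\#$, call it $x$. If none does, put $x=2K^2$. Replace the first $x$ data of $w$ by a $K$-program padded on the right with symbols $\#$. Choose $i_2,\ldots,i_{K-1}$ so that these registers agree in the two computations at position $x$. Choose $i_K$ so that the colors agree there too.

After position $x$, copy the data of $w$ with one exception. In each run of the new word that has length $k\ge K$ and is ended by $\#$, overwrite the last $\lceil\sqrt k\rceil$ data by the color increment that $w$ shows at that $\#$.

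By the choice of $x$, the two computations complete the same runs of length less than $K$ after position $x$. So $\rho_2,\ldots,\rho_{K-1}$ continue to agree, and short runs produce equal color increments. Long runs do so by construction. Hence the colors agree after position $x$. The number of changed letters is at most $x+2n/\sqrt K=O(n^{4/5})$.

\emph{Entropy.} Fix $K$ and a data word of length $n$. Its colors are determined by the initial color, the increment at the first $\#$, the values of $\rho_2,\ldots,\rho_K$ after that $\#$, and the increments at the ends of later runs longer than $K$. This leaves at most $p^{K+1+n/K}$ colorings. As $K$ is arbitrary, $\htop(X)\le\ln(p+1)$.

\emph{The measures.} Feed the machine a two-sided sequence of independent uniform data. Almost surely each $\rho_k$ with $k\ge2$ is reset arbitrarily far in the past, so the data determine its value at every time. This value is nonzero only if the latest completed run of length $k$ was not a reset, which has probability $p^{1-\lceil\sqrt k\rceil}$. By the Borel--Cantelli lemma, almost surely only finitely many registers are nonzero at any time.

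Setting $\rho_1=i\in\Z_p$ gives a stationary output process, and hence a measure $\mu_i$ on $X$. The process is isomorphic to the data process. So $\mu_i$ is ergodic and has entropy $\ln(p+1)$, which is maximal. In the natural extensions the data determine the colors, and they determine different colors for different $i$. Thus the measures $\mu_i$ are distinct.

\emph{Full support.} It suffices to consider a word $w$ that is the entire output from some initial state. Let $K=|w|+2$. The colors of $w$ depend only on its data, the initial values of $\rho_2,\ldots,\rho_{K-1}$, and the initial color.

Under $\mu_i$ there is $S\in\Z_p$ such that the following event has positive probability: the first datum is $\#$, and after it is read the registers other than $\rho_2,\ldots,\rho_K$ have sum $S$. Later data are independent of this event. With positive probability they complete a $K$-program that installs the required values of $\rho_2,\ldots,\rho_{K-1}$ and the required color, and then spell the data of $w$. Hence $\mu_i[w]>0$.
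\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\theta$ be a mistake function and $p\ge2$.
\begin{enumerate}[(i)]
\item Almost specification with $\theta$ implies intrinsic ergodicity if and only if $\theta\le3$. If $\theta\le3$, then all shift factors are intrinsically ergodic as well. Otherwise there is an example with $p$ ergodic measures of maximal entropy whose supports are pairwise disjoint.
\item There is a shift space with right almost specification with $\theta$ and $p$ measures of maximal entropy with pairwise disjoint supports if and only if $\theta(n)-\log_2\log_2n$ is bounded below. In that case the shift space can be chosen to have weak specification with gap function $O(\log n)$.
\item If $\theta(n)<\frac1{27}\log_2\log_2n$ for infinitely many $n$, then right almost specification with $\theta$ implies intrinsic ergodicity.
\item There is a shift space with right almost specification and $p$ distinct fully supported ergodic measures of maximal entropy. No such shift space has almost specification with a bounded mistake function.
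\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem~\ref{three} and Proposition~\ref{four}. Part (ii) follows from Theorem~\ref{support} and Proposition~\ref{sharp}. Part (iii) is Theorem~\ref{loglog}. Part (iv) follows from Propositions~\ref{full} and \ref{atmostone}.
\end{proof}

\begin{rem}
Parts (i), (iii) and (iv) answer Questions 1.3, 1.5 and 1.6 of \cite{CP}, respectively. After Question 1.5 it is stated there, without proof, that higher power shifts give counterexamples with $\theta(n)<C\log\log n$ for arbitrarily small $C>0$. Part (iii) shows that this is not possible. Passing to a higher power divides the length of a gap, but it need not divide the number of mistakes.
\end{rem}

\begin{rem}
Parts (ii) and (iii) leave one constant undetermined. The supremum of the numbers $c$ for which right almost specification with $\theta(n)\le c\log_2\log_2n+O(1)$ forces intrinsic ergodicity lies between $1/27$ and $1$. We do not know its value. By Theorem~\ref{support}, in any counterexample with $c<1$ the support of every measure of maximal entropy is the whole measure center.
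\end{rem}

\end{document}
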